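\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate,hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\hS}{\widehat S}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}

\title[Surfaces dominated by a product of curves]{Surfaces of maximal Albanese dimension dominated by a product of curves}
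\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the surfaces of general type and maximal Albanese dimension that are dominated by a product of curves.

If the irregularity is at least $3$, they are birationally just the product-quotient surfaces and the mixed surfaces. If the irregularity is $2$, there are, up to \'etale covers, exactly two further classes. One comes from symmetric squares of curves of genus $3$. The other consists of the double covers of principally polarized abelian surfaces branched on a curve in $|2\Theta|$.

In particular every minimal surface of general type with $p_g=q=2$ and $K^2=4$ is dominated by a product of curves, although the general one is not a quotient of such a product.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since \cite{Ca00}, many surfaces of general type have been constructed by dividing a product of two curves by a finite group. One speaks of \emph{product-quotient surfaces} if the group preserves the factors, and of \emph{mixed surfaces} otherwise. Pignatelli \cite{Pi} described the Albanese morphism of the mixed surfaces, and showed that they have maximal Albanese dimension as soon as $q\geq 2$.

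These surfaces belong to a class that looks much larger: the surfaces $S$ \emph{dominated by a product of curves}, that is, admitting a dominant rational map $C_1\times C_2\dashrightarrow S$. Grothendieck asked whether every variety is dominated by a product of curves, and Serre \cite{GS} answered with a counterexample, a surface in an abelian variety. Deligne \cite[Section 7]{De} and Schoen \cite{Sc} found Hodge theoretic obstructions. Schreieder \cite{Sr} decided the question for theta divisors and for Fano surfaces of cubic threefolds. In the opposite direction, \cite{BP} and \cite{LP} study the surfaces dominated by a product of two very general curves.

In this paper we solve the problem for all surfaces of maximal Albanese dimension, with no assumption on the curves. Those that are not of general type are birational to an abelian surface or to a quotient of the product of a curve and an elliptic curve, so only the general type matters. For $q\geq3$ the answer is a L\"uroth type theorem.

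\begin{thmintro}\label{A}
Let $S$ be a surface of general type and maximal Albanese dimension with $q(S)\geq 3$. Then $S$ is dominated by a product of curves if and only if it is birational to a product-quotient surface or to a mixed surface.
\end{thmintro}

This fails for $q=2$, and our main result lists the exceptions. By an \emph{Albanese cover} of $S$ we mean the pull-back of $S$ by an isogeny onto $\Alb(S)$.

\begin{thmintro}\label{B}
A surface $S$ of general type and maximal Albanese dimension is dominated by a product of curves if and only if some Albanese cover of $S$ is birational to one of the following.
\begin{enumerate}[\rm (I)]
\item A product-quotient surface or a mixed surface.
\item The quotient of a connected \'etale cover of $\Sym^2Z$ by an involution lifting $j$. Here $Z$ is a smooth nonhyperelliptic curve of genus $3$ in an abelian surface $A$, and $j$ is the involution of the sum map $\Sym^2Z\to A$, which has degree $2$.
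\item The pull-back by an isogeny of a double cover of a principally polarized abelian surface branched on a reduced curve numerically equivalent to $2\Theta$.
\end{enumerate}
Neither {\rm (II)} nor {\rm (III)} can be omitted.
\end{thmintro}

The surfaces in (I) and (II) are visibly dominated by a product of curves. For (III) this has to be proved, and we do so using Donagi's tetragonal construction \cite{Do}. By \cite{CMP}, every minimal surface of general type with $p_g=q=2$ and $K^2=4$ is birational to a double cover as in (III). This gives the following.

\begin{thmintro}\label{C}
Every minimal surface of general type with $p_g=q=2$ and $K^2=4$ is dominated by a product of curves. The general one has no Albanese cover birational to a product-quotient or mixed surface.
\end{thmintro}

This family was known to contain product-quotient and mixed surfaces, see \cite{Pi} and \cite{CP}. Theorem \ref{B} also yields a simple numerical obstruction, Corollary \ref{cyclic}.

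The proof of Theorem \ref{B} starts from the two curves $Z_1,Z_2\subset\Alb(S)$ traced by $C_1,C_2$. In Section \ref{monodromy} we study the monodromy of the sum map of $Z_1\times Z_2$ with the Tannakian formalism of Kr\"amer and Weissauer \cite{KW}. Tannaka groups of smooth subvarieties have been computed in great generality, see \cite{JKLM} and the references there. We need singular curves and ramified local systems on them, and we give a direct argument. Section \ref{intermediate} derives Theorem \ref{A} and the cases (I) and (II). Section \ref{branch} shows that what remains is (III), and Section \ref{tetragonal} proves the converse. The last section contains the applications.

\subsubsection*{Notation and conventions}
We work over $\CC$. Numerical equivalence is denoted by $\equiv$. For an integral curve $Z$ in an abelian variety, $\tZ$ is its normalization and $\Stab(Z)$ is the group of the translations preserving it. We call $Z$ \emph{elliptic} if it is a translate of an elliptic subgroup. Otherwise $g(\tZ)\geq2$ and $\Stab(Z)$ is finite. We call $Z$ \emph{symmetric} if $-Z$ is a translate of $Z$. The \emph{branch curve} of a generically finite map is the reduced branch divisor of the finite part of its Stein factorization. For a line bundle $\Lambda$ on an abelian variety, $K(\Lambda)$ is the group of the points $\delta$ with $t_\delta^*\Lambda\cong\Lambda$.

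\section{Two curves in an abelian variety}\label{setup}

Until the end of Section \ref{branch}, $S$ is a surface of general type and maximal Albanese dimension dominated by $Y=C_1\times C_2$.

Set $A=\Alb(S)$. The induced map $Y\to A$ has the form $(x,y)\mapsto z_1(x)+z_2(y)$. Let $Z_i=z_i(C_i)$. These are curves, and $X=Z_1+Z_2$ is the image of $S$. We make three normalizations.

\begin{enumerate}[(a)]
\item If $Z_i$ is not elliptic and $\Stab(Z_i)\neq0$, we replace $A$ by $A/\Stab(Z_i)$. This lowers $g(\tZ_1)+g(\tZ_2)$, so after finitely many steps each nonelliptic $Z_i$ has trivial stabilizer. If both curves are elliptic, we divide by $\Stab(Z_1)\cap\Stab(Z_2)$.
\item If $Z_2$ is a translate of $Z_1$, we translate so that $Z_1=Z_2$. We call this the \emph{mixed case}.
\item We enlarge $C_i$ so that $C_i\to\tZ_i$ is Galois, with group $G_i$. In the mixed case we take the same cover for $i=1,2$.
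\end{enumerate}

Set $Y_1=\tZ_1\times\tZ_2$. Set $Y_0=\Sym^2\tZ_1$ in the mixed case, and $Y_0=Y_1$ otherwise. We have sum maps
\[
m\colon Y_1\to X,\qquad m_0\colon Y_0\to X .
\]
The cover $Y\to Y_0$ is Galois. Therefore
\begin{equation}\label{galois}
\CC(Y_0)\subset\CC(S)\ \Longrightarrow\ S\text{ is birational to a product-quotient or mixed surface.}
\end{equation}

\begin{lemma}\label{elliptic}
If one of the $Z_i$ is elliptic, then $\CC(Y_0)\subset\CC(S)$.
\end{lemma}

\begin{proof}
Say $Z_1$ is an elliptic subgroup. The normalization $\widetilde X$ of $X$ is a principal $Z_1$-bundle over a curve $D$, and $Y_0=\widetilde X\times_D\tZ_2$. So $Y_0\to\widetilde X$ is \'etale over the general point of every horizontal curve. The horizontal branch curves of $Y\to Y_0$ have the form $\{p\}\times\tZ_2$. By (a) they map birationally onto pairwise distinct curves.

The general fibre of $Y\to \widetilde X$ is partitioned into the fibres of $Y\to Y_0$, which we call sheets, and into the fibres of $Y\dashrightarrow S$, which we call blocks. We have just seen that the local monodromy around a horizontal curve moves points of at most one sheet.

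If $\CC(Y_0)\not\subset\CC(S)$, every block meets at least two sheets. Then such a local monodromy fixes a point of each block, and so preserves each block. Hence $S\to\widetilde X$ has no horizontal branch curve. So $S$ is covered by elliptic curves, a contradiction.
\end{proof}

From now on $Z_1$ and $Z_2$ are not elliptic, and have trivial stabilizers.

\section{The monodromy of the sum map}\label{monodromy}

We write $*$ for the convolution of complexes on $A$, the derived direct image of the exterior product by the sum. A perverse sheaf is \emph{negligible} if its Euler characteristic is zero. We use the decomposition theorem and the following facts.

\begin{enumerate}[(T1)]
\item The perverse cohomology in nonzero degrees of a convolution of perverse sheaves is negligible. Modulo negligible objects, finitely many semisimple perverse sheaves generate under convolution the category of representations of a reductive group $\mathbf G$. The dimension is the Euler characteristic, and the dual of $P$ is the pull-back by $-1$ of its Verdier dual \cite{KW}.
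\item A simple negligible perverse sheaf has the form $\eta\otimes p^*Q[\dim A_0]$, where $\eta$ is a local system of rank one on $A$, $p\colon A\to A/A_0$ is the quotient by a nonzero abelian subvariety, and $Q$ is perverse. Taking $A_0$ maximal, $Q$ is not negligible. A simple perverse sheaf of Euler characteristic $1$ is a skyscraper sheaf \cite[Proposition 10.1]{KW}.
\item A simple nonnegligible perverse sheaf that is not invariant under any nonzero translation is irreducible as a representation of the identity component of $\mathbf G$. This follows from a theorem of Weissauer, see \cite[Section 3]{JKLM}.
\end{enumerate}

We regard an irreducible representation $\LL$ of $G_i$ as a local system on an open subset of $Z_i$, and denote by $P_i(\LL)$ its intersection complex on $A$. Let $\mathbf G$ be the group attached to all these simple perverse sheaves, and let $V_i(\LL)$ be the corresponding irreducible representations. When $\LL$ is trivial we write $P_i$ and $V_i$. Then $\dim V_i=2g(\tZ_i)-2$, and $Rm_*\CC[2]=P_1*P_2$. The direct image of $\CC_Y[2]$ is a sum of the convolutions $P_1(\LL_1)*P_2(\LL_2)$, in which $P_1*P_2$ appears once.

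In the mixed case the commutativity constraint of $P_1*P_1$ is \emph{minus} the map induced by the exchange of the factors, because of the odd shift. So $Rm_{0*}\CC[2]$ corresponds to $\bigwedge^2V_1$.

\begin{lemma}\label{cocharacter}
There is a cocharacter $\lambda$ of $\mathbf G$ that has weights $(1,0,\dots,0,-1)$ on $V_1$ and on $V_2$, and acts trivially on $V_i(\LL)$ for every nontrivial $\LL$.
\end{lemma}

\begin{proof}
We use the derivative complex of Green and Lazarsfeld \cite{GL}. Choose a plane $U\subset H^0(\Omega^1_A)$ that injects into the space of $1$-forms of both $\tZ_i$. For a constructible complex $P$, the cup product with the elements of $U$ gives a complex of vector bundles on $\PP^1=\PP(U)$,
\[
\mathcal C(P):\quad\cdots\to H^k(A,P)\otimes\OO(k)\to H^{k+1}(A,P)\otimes\OO(k+1)\to\cdots .
\]
The sum map pulls $w\in U$ back to $w\otimes1+1\otimes w$. So the K\"unneth formula gives $\mathcal C(P*P')\cong\mathcal C(P)\otimes\mathcal C(P')$, compatibly with associativity and commutativity.

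The complex $\mathcal C(P_i)$ is $\OO(-1)\to H^1(\tZ_i,\CC)\otimes\OO\to\OO(1)$. The first map is the tautological inclusion in $U\otimes\OO$, and the second is its transpose for the intersection form. Since $U$ is isotropic, the only cohomology is $\OO(1)\oplus\OO^{\dim V_i-2}\oplus\OO(-1)$, in degree $0$. If $\LL$ is not trivial, $P_i(\LL)$ has cohomology only in degree $0$, so $\mathcal C(P_i(\LL))$ is a trivial bundle. The duals are perverse sheaves of the same kind.

It follows that for every direct summand $P$ of a convolution of these sheaves and their duals, $\mathcal C(P)$ is quasi-isomorphic to a vector bundle of rank $\chi(P)$ in degree $0$. In particular it is acyclic if $P$ is a shift of a negligible sheaf. So $\mathcal H^0\circ\mathcal C$ is a tensor functor from the representations of $\mathbf G$ to vector bundles, exact by semisimplicity. It defines a principal $\mathbf G$-bundle on $\PP^1$. This bundle reduces to the identity component, since $\PP^1$ is simply connected. By Grothendieck's theorem \cite{Gr} it is induced from $\OO(1)$ by a cocharacter, whose weights are the splitting types just computed.
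\end{proof}

\begin{lemma}\label{big}
The derived Lie algebra of $\mathbf G$ acts on $V_i$ as $\mathfrak{sl}(V_i)$ or $\mathfrak{sp}(V_i)$.
\end{lemma}

\begin{proof}
Its image is semisimple, is irreducible by (T3), and contains $\mathrm{diag}(1,0,\dots,0,-1)$ by Lemma \ref{cocharacter}. Such an algebra is $\mathfrak{sl}$, $\mathfrak{sp}$ or $\mathfrak{so}$, by \cite[Theorem 1.2]{Ka}.

In the last case $\Sym^2V_i$ contains a $\mathbf G$-stable line. By (T2) this is a skyscraper summand of $P_i*P_i$, supported at a point $c$. It injects into $H^2$ of the fibre over $c$ of the sum map of $\tZ_i\times\tZ_i$. This fibre contains at most one curve, so the exchange of the factors is trivial on its $H^2$. Then the line lies in $\bigwedge^2V_i$, a contradiction.
\end{proof}

Let $\fs_i$ be the simple ideal of the Lie algebra of $\mathbf G$ that acts nontrivially on $V_i$. It is stable under $\mathbf G$, and it does not commute with $\lambda$. Hence \emph{$\fs_1$ and $\fs_2$ act trivially on every representation on which $\lambda$ does}.

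\begin{lemma}\label{W}
\begin{enumerate}[\rm (i)]
\item If $\LL$ is not trivial, $V_1(\LL)\otimes V_2$ is irreducible. The same holds for $V_1\otimes V_2(\LL)$.
\item The representation attached to $Rm_{0*}\CC[2]$ has at most one irreducible summand $W$ of dimension greater than $1$. It has multiplicity one in the representation attached to the direct image of $\CC_Y[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $\fs_2$ acts irreducibly on $V_2$ and trivially on $V_1(\LL)$, which is irreducible under $\mathbf G$.

If $\fs_1\neq\fs_2$, then $W=V_1\otimes V_2$ is irreducible. If $\fs_1=\fs_2$, then by Lemma \ref{big} and Schur's lemma $V_2$ is the tensor product of a character with $V_1$ or with $V_1^\vee$. By (T2), $Z_2$ is a translate of $Z_1$ or of $-Z_1$.

In the mixed case $W$ is $\bigwedge^2V_1$ or its primitive part, and there is no $W$ if $\dim V_1=2$. The complement $\Sym^2V_1$ is irreducible and different from $W$. In the remaining case $Z_1$ is not symmetric, so $\fs_1=\mathfrak{sl}(V_1)$, and $W$ is a twist of the adjoint representation.

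In all cases $W$ occurs once in $V_1\otimes V_2$. As a representation of $\fs_1+\fs_2$ it is irreducible and nontrivial. It is different from $V_1$ and $V_2$, whose dimensions are even. On the other hand, if $\LL_1$ and $\LL_2$ are not both trivial, the restriction of $V_1(\LL_1)\otimes V_2(\LL_2)$ to $\fs_1+\fs_2$ is a multiple of $V_1$, of $V_2$ or of the trivial representation.
\end{proof}

\begin{lemma}\label{negligible}
Suppose that $P_1(\LL_1)*P_2(\LL_2)$ has a simple negligible perverse summand with support $X$. Then $\dim A=2$, and the summand is $\eta[2]$ for a local system $\eta$ of rank one on $A$.
\end{lemma}

\begin{proof}
Write the summand as in (T2). If $\dim A_0=2$ we are done, because $X$ generates $A$. If $\dim A_0=1$, then $Q[1]$ is a summand of
\[
Rp_*\bigl(\eta^{-1}\otimes P_1(\LL_1)\bigr)*Rp_*\bigl(\eta^{-1}\otimes P_2(\LL_2)\bigr).
\]
Both factors are perverse, since $p$ is finite on $Z_i$. As $Q$ is not negligible, this contradicts (T1).
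\end{proof}

\section{Intermediate surfaces}\label{intermediate}

\begin{proof}[Proof of Theorem \ref{A}]
One implication is trivial. For the other, by Lemma \ref{elliptic} we may assume that the $Z_i$ are not elliptic. Since $\dim A\geq3$, Lemmas \ref{W} and \ref{negligible} show that $Rm_{0*}\CC[2]$ has only one simple summand with support $X$. So on an open subset of $X$ the local system $m_{0*}\CC$ is irreducible. It contains the constant one, hence $m_0$ is birational. Then $\CC(Y_0)=\CC(X)\subset\CC(S)$, and \eqref{galois} applies.
\end{proof}

Assume now $\dim A=2$, so that $X=A$. We replace $A$ by the \'etale cover given by the image of $\pi_1(Y_1)$, and $S$ by the corresponding Albanese cover, to which $Y$ lifts. The curves $Z_i$ lift birationally, and the normalizations of Section \ref{setup} are preserved. So we assume that
\[
\pi_1(Y_1)\to\pi_1(A)\ \text{ is surjective.}
\]
Set $n=\deg m=Z_1Z_2$ and $d=\deg m_0$. Then $d=n/2$ in the mixed case, and $d=n$ otherwise.

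Let $\Gamma$ be the absolute Galois group of $\CC(A)$. Let $\Gamma_Y\subset\Gamma_1\subset\Gamma_0$ and $\Gamma_S\supset\Gamma_Y$ be the subgroups corresponding to $Y,Y_1,Y_0$ and $S$.

\begin{proposition}\label{orbits}
\begin{enumerate}[\rm (i)]
\item $\Gamma_Y$ has at most two orbits on $\Gamma/\Gamma_0$: the base point and its complement.
\item If $d\geq3$, a character of $\Gamma$ that is trivial on $\Gamma_1$ is trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{negligible} and the surjectivity above, the only negligible summand of $P_1*P_2$ with support $A$ is the constant sheaf, which appears once. By Lemma \ref{W}, if $d>1$, the permutation representation on $\Gamma/\Gamma_0$ is the sum of the trivial representation and of an irreducible one of dimension $d-1$. Both have multiplicity one in the permutation representation on $\Gamma/\Gamma_Y$. This gives (i), by Frobenius reciprocity.

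In the mixed case the permutation representation on $\Gamma/\Gamma_1$ has one more irreducible summand, of dimension $d$, given by $\Sym^2V_1$. So for $d\geq3$ it never contains a nontrivial character. This gives (ii).
\end{proof}

If $\Gamma_S\subset\Gamma_0$, we are in case (I) by \eqref{galois}. \emph{So we assume $\Gamma_S\not\subset\Gamma_0$.} Then $d\geq2$, and $\Gamma_S$ is transitive on $\Gamma/\Gamma_0$ by Proposition \ref{orbits}. In other words $\Gamma=\Gamma_S\Gamma_0$. Since $\Gamma_Y$ is normal in $\Gamma_0$, all conjugates of $\Gamma_Y$ lie in $\Gamma_S$.

Let $N\subset\Gamma_S$ be the normal subgroup of $\Gamma$ that they generate, and let $\hS\to A$ be a smooth model of its fixed field. We get dominant maps
\[
Y\dashrightarrow\hS\dashrightarrow S\to A,
\]
and $\hS$ is Galois over $A$, with group $H=\Gamma/N$.

\begin{proposition}\label{d=2}
If $d=2$, then $S$ is birational to a surface as in {\rm (I)} or {\rm (II)}.
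\end{proposition}

\begin{proof}
If $Z_1Z_2=2$, the Hodge index theorem shows that $Z_1$ and $Z_2$ define the same principal polarization. Then they are translates, and $d=1$. So we are in the mixed case, and $Z=Z_1$ has $Z^2=4$. If $g(\tZ)=2$, then $J(\tZ)\to A$ is an isomorphism by the surjectivity on $\pi_1$, which gives $Z^2=2$. Hence $Z$ is smooth of genus $3$.

The surface $Y_0=\Sym^2Z$ is minimal of general type, and birational to the theta divisor of $J(Z)$. By the Torelli theorem the involution $j$ of $m_0$ is either induced by some $\iota\in\Aut(Z)$, or $Z$ is not hyperelliptic and $j(D)=K_Z-\iota(D)$ for some $\iota\in\Aut(Z)$.

In the first case we enlarge $C_1=C_2$ to a Galois cover of $Z/\iota$. Then $Y$ is Galois over $\Sym^2(Z/\iota)$, whose function field is contained in $\CC(Y_0)^j=\CC(A)\subset\CC(S)$. This is case (I).

In the second case let $T$ be the normalization of $Y_0$ in $\CC(\hS)$. This makes sense, as $\Gamma_0$ is normal in $\Gamma$ and so contains $N$. The branch curve of $T\to Y_0$ is $j$-invariant, since $T$ is Galois over $A$. Each of its components is the diagonal or a curve $x+Z$, since $Y$ dominates $T$.

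Embed $Z$ as a plane quartic. Then $j(x+Z)$ is the curve of the divisors $D$ such that $D+\iota(x)$ lies on a line. This is neither the diagonal nor a curve $y+Z$. Moreover $j$ does not preserve the diagonal, as $Z$ has finitely many bitangents. So the branch curve is empty, and $T\to Y_0$ is \'etale. The intermediate \'etale cover given by $\Gamma_S\cap\Gamma_0$ has degree $2$ over $S$, and its involution lifts $j$. This is case (II).
\end{proof}

Let $I\subset H$ be the subgroup generated by the inertia groups of the components of the branch curve of $\hS\to A$. Then $\hS/I$ is birational to an abelian surface $A''$, \'etale over $A$. Since $S$ is of general type, $I\not\subset\Gamma_S/N$.

\begin{proposition}\label{central}
If $d\geq3$, then $I$ is central in $H$.
\end{proposition}

\begin{proof}
By Proposition \ref{orbits}(i), $\Gamma$ is doubly transitive on $\Gamma/\Gamma_0$ and $N$ acts nontrivially. So $N$ is transitive, and $N\Gamma_1$ has index at most $2$ in $\Gamma$. By Proposition \ref{orbits}(ii), $N\Gamma_1=\Gamma$. Hence $H$ is a quotient of $\Gamma_1/\Gamma_Y=G_1\times G_2$. Let $H_i$ be the image of $G_i$.

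Let $\rho$ be a nontrivial irreducible representation of $H/H_2$. Its restriction to $G_1$ is a nontrivial irreducible representation $\LL$. The representation of $\Gamma$ induced by $\rho|_{\Gamma_1}$ is the generic local system of $P_1(\LL)*P_2$. It contains $\rho$ properly, so it is reducible.

By Lemmas \ref{W}(i) and \ref{negligible}, it must contain an unramified character $\eta$. Then $\rho$ and $\eta$ agree on $\Gamma_1$, and $\rho=\eta$ by Proposition \ref{orbits}(ii). So all representations of $H/H_2$ are unramified, that is, $I\subset H_2$. In the same way $I\subset H_1$, and $H_1\cap H_2$ is central.
\end{proof}

\section{The branch curve}\label{branch}

In this section $d\geq 3$, and $B\subset A$ is the branch curve of $\hS$. We show that we are in case (III).

We will treat the fibres of Gauss maps as configurations of vectors, in the spirit of Kr\"amer's description of weights \cite{Kr}. Let $F$ be an algebraic closure of the function field of $\PP^1=\PP(T_0A)$, and set
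\[
\EE=(A(F)/A(\CC))\otimes\mathbb R .
\]
Fix an ample class $h$. A point $x\in A(F)$ is a morphism $x\colon T\to A$, where $T$ is a finite cover of $\PP^1$. Its height $|x|^2=\deg x^*h/\deg(T/\PP^1)$ defines a Galois invariant Euclidean norm on $\EE$.

Let $Z\subset A$ be a reduced curve without elliptic components, and let $\gamma(Z)$ be the degree of its Gauss map to $\PP^1$. The geometric generic fibre of the Gauss map is a set $\Omega_Z\subset A(F)$ of $\gamma(Z)$ nonconstant points. We have
\begin{equation}\label{sums}
\sum_{x\in\Omega_Z}|x|^2=hZ,\qquad \sum_{x\in\Omega_Z}x=0\ \text{ in }\EE,
\end{equation}
the latter because every map $\PP^1\to A$ is constant. If $Z$ is irreducible, $\Omega_Z$ is a Galois orbit, and two of its points agree in $\EE$ exactly when they differ by an element of $\Stab(Z)$. In particular $\Omega_{Z_1}$ and $\Omega_{Z_2}$ inject into $\EE$.

The derivative of an equation of $Z$ along a general constant vector field is a section of $\OO_Z(Z)$. Counting its zeros gives, for every point $p\in Z$,
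\begin{equation}\label{polar}
Z^2\geq\gamma(Z)+\mu(\mu-1),\qquad \mu=\mathrm{mult}_pZ .
\end{equation}

Let $B'$ be a component of $B$. Set $\mu_1=\mathrm{mult}_pZ_1$ if $B'=p+Z_2$ for some $p\in Z_1$, necessarily unique, and $\mu_1=0$ otherwise. Define $\mu_2$ symmetrically.

\begin{lemma}\label{count}
The curve $B'$ is not elliptic, and its inertia group has order $2$. For $u\in\Omega_{B'}$, the number $r$ of pairs $(x,y)\in\Omega_{Z_1}\times\Omega_{Z_2}$ with $x+y=u$ in $A(F)$ satisfies
\[
n=2r+\mu_1+\mu_2,\qquad r\geq1 .
\]
\end{lemma}

\begin{proof}
Call \emph{fibres} the fibres of the two projections of $Y_1$. Apart from fibres, the ramification divisor of $m$ is the fibre product $R$ of the two Gauss maps, which is reduced. So $m$ has ramification index $2$ along each component of $R$ that it does not contract. The tangent direction of the image of such a component is the common tangent direction of $Z_1$ and $Z_2$, which varies.

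The Galois cover $\hS\to A$ ramifies along every curve over $B'$, hence so does $Y\to A$. Since $Y\to Y_1$ is branched only on fibres, every curve of $Y_1$ dominating $B'$ is a fibre or a component of $R$. So $B'$ is not elliptic. The fibres contribute $\mu_1+\mu_2$ to the degree of $m$, and the components of $R$ contribute $2r$.

Suppose $r=0$. In the mixed case $n=2\mu_1$, and \eqref{polar} gives $2\mu_1\geq2+\mu_1(\mu_1-1)$. So $d=\mu_1\leq2$, which is excluded. Otherwise one of the $\mu_i$ vanishes, say $n=\mathrm{mult}_pZ_1$. This is impossible, because some translate of $Z_2$ passes through $p$ and shares a tangent with $Z_1$ there. So $r\geq1$, and then the inertia group has order $2$.
\end{proof}

The map $m$ contracts a curve only if $Z_2=c-Z_1$ for some $c\in A$. In that case $c$ is unique, and $m$ is finite over $A\setminus\{c\}$.

\begin{lemma}\label{multiplicity}
If $Z_2=c-Z_1$, then $\beta=\mathrm{mult}_cB$ is at most $2$.
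\end{lemma}

\begin{proof}
Write $Z=Z_1$, $\Omega=\Omega_Z$, $\gamma=\gamma(Z)$, and take $h=Z$. After a translation, $c=0$ and $m$ is the difference map of $\tZ\times\tZ$. We have $n=Z^2$, and $n\geq6$ if $Z$ is symmetric.

Let $B'$, $u$ and $r$ be as in Lemma \ref{count}. All vectors of $\Omega$ have the same length. So each of the $r$ pairs with $x-x'=u$ satisfies
\begin{equation}\label{slices}
\langle x,u\rangle=\tfrac12|u|^2,\qquad\langle x',u\rangle=-\tfrac12|u|^2 .
\end{equation}
In particular these pairs involve $2r$ distinct elements of $\Omega$.

\emph{Components with $\mu_1=\mu_2=0$.} Here $n=2r\leq\gamma\leq n$. So $Z$ is smooth by \eqref{polar}, and every element of $\Omega$ belongs to one of the pairs.

\emph{The other components.} Up to sign, $B'=Z-p$ for a point $p\in Z$, of multiplicity $\mu$ say. Then $u=x_0-p$ with $x_0\in\Omega$. By \eqref{slices}, the vectors $\pm x_0\in\EE$ belong to no pair.

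If $Z$ is not symmetric, \eqref{polar} gives $n=2r+\mu\leq\gamma-1+\mu\leq n-(\mu-1)^2$. Then $\mu=1$ and $Z^2$ is odd, which is impossible. So $Z$ is symmetric, and
\[
n=2r+2\mu\leq\gamma-2+2\mu\leq n-(\mu-1)(\mu-2).
\]
Hence $\mu\leq2$, and every element of $\Omega$ other than $\pm x_0$ belongs to a pair. By Galois conjugation this holds for every $x_0\in\Omega$. Thus $\Omega\subset\EE$ is a simply laced root system with no two orthogonal roots. Since $r\geq1$, it is of type $A_2$, and $r=2$.

The two pairs are then all the solutions of $x-x'=x_0$ in $\EE$, so they determine $p$. Hence $B$ has only one component of this kind. It has no component with $\mu_1=\mu_2=0$, because three roots with sum zero cannot all have scalar product $\pm\frac12|u|^2$ with a vector $u\neq0$. So $B=B'$, and $\beta=\mu\leq2$.

\emph{Conclusion.} We are left with the case in which all components have $\mu_1=\mu_2=0$. If $\gamma=n\leq4$, the pairing and \eqref{sums} show that $\Omega=-\Omega$ in $\EE$, so $Z$ is symmetric. Therefore $n\geq6$ in any case.

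Let $u,u'\in\Omega_B$. As $u'$ is a difference of two elements of $\Omega$, we have $\langle u',u\rangle\in\{0,\pm|u|^2\}$, and symmetrically. So $u$ and $u'$ are orthogonal, or $u'=\pm u$ in $\EE$. In the second case they define the same pairing of $\Omega$, so $u'=\pm u$ in $A(F)$.

Thus $\Omega_B$ lies on mutually orthogonal lines, with at most two points on each. Any $x\in\Omega$ has $|x|^2=Z^2/\gamma=1$, and its projection on the line of $u$ has squared length $|u|^2/4$. Bessel's inequality gives
\[
s:=BZ=\sum_{u\in\Omega_B}|u|^2\leq8 .
\]

On the other hand $m^*B$ is $\beta$ times the diagonal plus twice a curve of degree $r\gamma(B)/\gamma=\gamma(B)/2$ over each factor. So $s=\beta+\gamma(B)$. If $\beta\geq3$, then \eqref{polar} gives $B^2\geq s+\beta(\beta-2)\geq s+3$. The Hodge index theorem gives $s^2\geq nB^2\geq6(s+3)$, which is false for $s\leq8$.
\end{proof}

In the next lemma $*$ denotes the convolution of coherent sheaves.

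\begin{lemma}\label{FM}
Let $p\colon A'\to A$ be an isogeny, and let $\Lambda$ be an ample line bundle on $A'$ with $K(\Lambda)\cap\ker p=0$. If $p_*\Lambda$ is a direct summand of $z_{1*}\omega_{C_1}*z_{2*}\omega_{C_2}$, then $\Lambda$ is a principal polarization.
\end{lemma}

\begin{proof}
Let $\Phi$ be the Fourier--Mukai transform \cite{Mu81}. It turns convolution into tensor product, and translation by $a\in A$ into tensor product with a line bundle $\mathcal P_a$. The transform $E=\Phi(p_*\Lambda)$ is the pull-back by the dual isogeny of the simple semihomogeneous bundle $\Phi(\Lambda)$. By \cite[Proposition 7.1]{Mu78},
\[
E\otimes E^\vee\cong\bigoplus_{\delta\in K(\Lambda)}\mathcal P_{p(\delta)} .
\]
In particular $E$ is simple. So there are indecomposable summands $\FF_i$ of $z_{i*}\omega_{C_i}$ such that $E$ is a summand of $Q_1\otimes Q_2$, where $Q_i=\Phi(\FF_i)$.

By adjunction, the inclusion and the projection give maps
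\[
\varphi\colon Q_1^\vee\otimes E\to Q_2,\qquad\psi\colon Q_2\to Q_1^\vee\otimes E,
\]
and both compositions have trace $\operatorname{rk}E\neq0$.

The sheaf $\FF_i$ is pure with support $Z_i$, so it has no nonzero map to a nontrivial translate of itself. Hence $\End(Q_1^\vee\otimes E)=\End(\FF_1)$. This algebra and $\End(Q_2)=\End(\FF_2)$ are local and finite dimensional. Their noninvertible elements are nilpotent, and have trace zero. So $\varphi$ is an isomorphism.

For $\delta\in K(\Lambda)$ we have $E\otimes\mathcal P_{p(\delta)}\cong E$. Then the same holds for $Q_2$, so $p(\delta)\in\Stab(Z_2)=0$. Therefore $K(\Lambda)=0$.
\end{proof}

\begin{proposition}\label{d>2}
Some Albanese cover of $S$ is birational to a surface as in {\rm (III)}.
\end{proposition}

\begin{proof}
By Proposition \ref{central} and Lemma \ref{count}, $I$ is an elementary abelian $2$-group. Let $\chi$ be a nontrivial character of $I$, and let $B_\chi$ be the union of the components of $B$ on whose inertia group $\chi$ is not trivial. The character defines a double cover of $A''$, branched on $p^*B_\chi$, where $p\colon A''\to A$ is the natural isogeny.

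The anti-invariant part of the direct image of the canonical bundle of a resolution of this cover is $\Lambda\otimes\mathcal J$. Here $2\Lambda\equiv p^*B_\chi$, and $\mathcal J$ is an ideal of finite colength, trivial wherever $p^*B_\chi$ has multiplicity at most $2$. By the trace map, $p_*(\Lambda\otimes\mathcal J)$ is a summand of the direct image of $\omega_Y$ on $A$. That direct image is $z_{1*}\omega_{C_1}*z_{2*}\omega_{C_2}$, by Grauert--Riemenschneider vanishing, and it is locally free wherever $m$ is finite. Together with Lemma \ref{multiplicity}, this shows that $\mathcal J$ is trivial.

Now choose, among all pairs $(p\colon A'\to A,\Lambda)$ such that $2\Lambda\equiv p^*B_\chi$ and $p_*\Lambda$ is a summand of this convolution, one with $\deg p$ minimal. If $0\neq\delta\in K(\Lambda)\cap\ker p$, then $\Lambda$ descends to a line bundle on $A'/\langle\delta\rangle$, which is a summand of the direct image of $\Lambda$. This contradicts the minimality. So by Lemma \ref{FM},
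\begin{equation}\label{twotheta}
p^*B_\chi\equiv2\Theta\quad\text{for a principal polarization $\Theta$ of $A'$.}
\end{equation}
In particular $B_\chi^2\leq8$.

We claim that $B_\chi$ is irreducible. It has no elliptic components. So if it is reducible, the Hodge index theorem shows that it is the union of two translates $B',B''$ of a smooth curve of genus $2$. Pick $u'\in\Omega_{B'}$ and $u''\in\Omega_{B''}$ with the same image $u\in\EE$. Consider the $r'+r''\geq2$ pairs $(x,y)$ given for them by Lemma \ref{count}. They all satisfy $x+y=u$ in $\EE$, so each of $x,y$ determines the pair.

If $Z_1$ is a translate of $B'$, then $\Omega_{Z_1}=\{\pm u\}$ in $\EE$. As $y\neq0$, only $x=-u$ is possible, a contradiction. The same applies to $Z_2$. So all $\mu_i$ vanish, and $n=r'+r''\leq\gamma(Z_i)\leq Z_i^2$ for $i=1,2$. By the Hodge index theorem these are equalities, so the pairs exhaust $\Omega_{Z_1}$ and $\Omega_{Z_2}$. Adding them up, \eqref{sums} gives $nu=0$, a contradiction. The claim follows.

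If $I$ had two distinct nontrivial characters $\chi,\chi'$, then $B_\chi\neq B_{\chi'}$, and $B_{\chi\chi'}=B_\chi+B_{\chi'}$ would be reducible. So $|I|=2$. Since $I\not\subset\Gamma_S/N$, the field $\CC(\hS)$ is the compositum of $\CC(S)$ and $\CC(A'')$. That is, $\hS$ is birational to an Albanese cover of $S$.

Finally, two double covers of an abelian surface with the same branch curve become isomorphic after an isogeny. So on a suitable common \'etale cover of $A'$ and $A''$, the pull-back of $\hS$ is birational to the pull-back of a double cover of $A'$ branched on the curve \eqref{twotheta}.
\end{proof}

Theorem \ref{A}, Lemma \ref{elliptic} and Propositions \ref{d=2} and \ref{d>2} prove the ``only if'' part of Theorem \ref{B}.

\section{The tetragonal construction}\label{tetragonal}

The property of being dominated by a product of curves passes to Albanese covers, since every \'etale cover of a product of curves is dominated by a product. So the next result gives the ``if'' part of Theorem \ref{B}.

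\begin{theorem}\label{converse}
Let $(A,\Theta)$ be a principally polarized abelian surface. Every double cover of $A$ branched on a reduced curve $B\equiv2\Theta$ is dominated by a product of curves.
\end{theorem}

\begin{proof}
After a translation, $\Theta$ is symmetric and the cover is defined by $\OO(\Theta)$ and $B\in|2\Theta|$. We first assume that $A$ and $B$ are general.

\emph{The curves.} The involution $\sigma=-1$ acts freely on $B$, which is smooth of genus $5$. The quotient $\pi\colon B\to Q$ is a smooth plane section of the Kummer quartic, so $B$ is not hyperelliptic. The kernel of $\Nm\colon J(B)\to J(Q)$ has two components $P\ni0$ and $P^-$. A sum of classes $p-\sigma p$ lies in $P$ exactly when it has an even number of terms \cite{Mum}.

It is classical that $B\subset A$ is isomorphic to the Abel--Prym curve $\{p-\sigma p\}\subset P^-$. Indeed, if $i$ is the inclusion of $B$, then $i^*$ identifies $A=\Pic^0(A)$ with $P$, and $i^*i_*=\pm(1-\sigma)$ because $B\equiv2\Theta$.

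The Gauss map of $B$ has degree $8$ and is $\sigma$-invariant. So it is given by a base point free pencil $g$ of degree $4$ on $Q$. Consider the normalization of the curve $\{D\in\Sym^4B\mid\pi_*D\in g\}$. The two components of the fibre of $\Nm$ over $g$ split it as $C_0\sqcup C_1$. Each $C_k$ is a possibly disconnected cover of $\PP^1$ of degree $8$. Two divisors over a general $t\in\PP^1$ lie in the same $C_k$ exactly when they differ by an even number of exchanges $p\leftrightarrow\sigma p$. This is the construction of \cite{Do}. Define
\[
f\colon C_0\times C_1\to P^-\cong A,\qquad f(D,D')=D+D'-\pi^*g .
\]
Then
\begin{equation}\label{half}
2f(D,D')=\sum_{p\in D}(p-\sigma p)+\sum_{p\in D'}(p-\sigma p).
\end{equation}
So, at a point of $C_k$ over $t$, the corresponding partial derivative of $f$ is parallel to the direction $t$.

\emph{The map $f$ is dominant on every component.} Since $t$ varies, it is enough to show that the class of $D$ is not constant on a component of $C_k$. If it is, this component is a base point free pencil on $B$, by Clifford's theorem. Take a general member $D$ and a point $p\in D$. The member through $\sigma p$ lies over the same $t$ and is disjoint from $D$, so it is $\sigma D$. Therefore the fibre of the Gauss map is $D+\sigma D$, with $2\sum_{p\in D}p=0$ in $A$.

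This is a closed condition on the cycle cut out by an equation of $B$ and by its derivative in the direction $t$. We check that it fails for $(\Theta+a)+(\Theta-a)$, with $a$ and $t$ general. Here the cycle consists of the points $\pm(w+a)$ and $\pm(w-a)$, where $w\in\Theta$ varies with $t$, and of the two nodes $\pm e$, counted twice. Writing $2a=v-v'$ with $v,v'\in\Theta$, we have $2e=\pm(v+v'-K_\Theta)$. Up to sign the possible sums are
\[
2w,\quad 2w\pm2e,\quad v-v',\quad 2v-K_\Theta,\quad 2v'-K_\Theta ,
\]
and none of them is $2$-torsion.

\emph{The divisor $f^*B$.} Let $R\subset C_0\times C_1$ be the curve of the pairs
\[
D=p_1+p_2+p_3+p_4,\qquad D'=p_1+\sigma p_2+\sigma p_3+\sigma p_4 .
\]
It has degree $4$ over each factor. At such a pair $f$ takes the value $p_1-\sigma p_1\in B$, and both partial derivatives of $f$ are tangent to $B$. Hence $f^*B\geq2R$.

We compute the degree of $f^*B$ on $\{D\}\times C_1$ with the heights of Section \ref{branch}, for $h=B$. We have $\Omega_B=\{\pm u_1,\dots,\pm u_4\}$, with $|u_l|^2=B^2/8=1$. By \eqref{half}, the degree is the sum of $|\frac12\sum\varepsilon_lu_l|^2$ over the $8$ choices of signs with a given product. The mixed terms cancel, so the degree is $8$. The same holds on $C_0\times\{D'\}$.

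So the effective divisor $f^*B-2R$ has degree zero on all fibres of both projections, and hence $f^*B=2R$. Then the normalized pull-back by $f$ of the double cover is \'etale over $C_0\times C_1$, and its components are dominated by products of curves.

\emph{Specialization.} We conclude by Matsusaka's standard argument. An arbitrary double cover $X_0$ as in the statement is the special fibre of a family over a discrete valuation ring whose generic fibre is general in the sense above. The construction works over any algebraically closed field of characteristic zero. So after a finite base change the generic fibre is dominated by a product of two curves with regular semistable models $\mathcal C_0,\mathcal C_1$.

Extend the valuation defined by $X_0$ to the function field of the fibre product $\mathcal C_0\times\mathcal C_1$. The extension is divisorial, and its residue field is finite over $\CC(X_0)$. This field is not ruled, as it contains the function field of an abelian surface. The only singularities of $\mathcal C_0\times\mathcal C_1$ are ordinary double points, so all exceptional divisors over it are ruled. Hence the valuation is given by a component of the special fibre. This component is a product of two curves, and it dominates $X_0$.
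\end{proof}

\section{Applications}\label{applications}

For a nonelliptic integral curve $B$ in an abelian surface, set
\[
\bar\gamma(B)=\gamma(B)/|\Stab(B)| .
\]
This is the cardinality of the Galois orbit defined by $B$ in $\EE$. So it does not change when $B$ is replaced by its image under an isogeny.

\begin{proposition}\label{obstruction}
Let $S$ be a surface of general type and maximal Albanese dimension, all of whose Albanese covers have irregularity $2$. Let $B$ be a nonelliptic component of the branch curve of its Albanese morphism. In the cases {\rm (I)}, {\rm (II)}, {\rm (III)} of Theorem \ref{B} we have respectively
\[
\bar\gamma(B)=2,\qquad\bar\gamma(B)\leq4,\qquad\bar\gamma(B)\leq8 .
\]
\end{proposition}

\begin{proof}
We may replace $S$ by an Albanese cover, and $\Alb(S)$ by an isogenous quotient.

A product-quotient surface with these properties maps onto a product of two elliptic curves, with a branch curve made of fibres. A mixed one maps onto $\Sym^2C'$ with $g(C')=2$, by \cite[Section 1]{Pi}, and is branched at most on the diagonal and on curves $x+C'$. The images of these curves in $J(C')$ have $\bar\gamma=2$.

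In case (II) we have $\gamma(Z)=4$, and $Z$ is symmetric \cite{Ba}, so $\Omega_Z=\{\pm x,\pm y\}$ in $\EE$. The curve $B$ is a branch curve of the sum map of $Z\times Z$. So its orbit is contained in one of the two Galois stable sets $\{\pm2x,\pm2y\}$ and $\{\pm x\pm y\}$.

In case (III) the bound follows from \eqref{polar}.
\end{proof}

Consider a simple cyclic cover of an abelian surface branched on a smooth ample curve $B$. By Kodaira vanishing, all its pull-backs by isogenies have irregularity $2$. Moreover $\gamma(B)=B^2$. Theorem \ref{B} and Proposition \ref{obstruction} then give an obstruction that applies to every single such surface.

\begin{corollary}\label{cyclic}
Let $B$ be a smooth ample curve in an abelian surface, with $B^2>8\,|\Stab(B)|$. Then no simple cyclic cover of degree at least $2$ branched on $B$ is dominated by a product of curves.
\end{corollary}

By Theorem \ref{converse}, the constant $8$ is sharp. We finish by showing that (II) and (III) are both needed.

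\begin{example}
A general $B\in|2\Theta|$ is smooth with trivial stabilizer, so $\bar\gamma(B)=8$. By Proposition \ref{obstruction}, no Albanese cover of the double cover branched on $B$ is birational to a surface as in (I) or (II). Together with Theorem \ref{converse}, this proves Theorem \ref{C}.
\end{example}

\begin{example}
Let $Z$ be a general bielliptic curve of genus $3$. It is not hyperelliptic, and it has only two automorphisms. By \cite{Ba} it embeds in the abelian surface $A=J(Z)/E$, where $E$ is the elliptic curve covered by $Z$. The involution $j$ acts as $-1$ on an elliptic curve in $\Pic^0(\Sym^2Z)$.

A point of odd order $k\geq3$ on this curve defines an \'etale cyclic cover $T\to\Sym^2Z$, which is Galois over $A$ with dihedral group of order $2k$. Let $S$ be a resolution of the quotient of $T$ by a reflection. The inertia groups generate the dihedral group, so $S\to A$ does not factor through a nontrivial isogeny. All $1$-forms on \'etale covers of $\Sym^2Z$ come from $J(Z)$, and the $j$-invariant ones come from $A$. So all Albanese covers of $S$ have irregularity $2$ and Albanese degree $k$. This excludes (III).

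The Gauss map of $Z$ is not Galois, so its monodromy group is the full group of signed permutations of $x,y$. Hence the branch curve of $S\to A$ has a component with orbit $\{\pm x\pm y\}$, of cardinality $4$. This component is ample, so $S$ is of general type, and Proposition \ref{obstruction} excludes (I).
\end{example}

This completes the proof of Theorem \ref{B}.

\end{document}
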